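\documentclass[10pt]{amsart}
\usepackage[margin=1in,letterpaper,portrait]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pdet}{pdet}
\DeclareMathOperator{\rank}{rank}

\newcommand{\one}{\mathbf{1}}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\HH}{\tilde H}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\bd}{\partial}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the perfect square theorem for antipodally self-dual balls}
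\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Martin, Maxwell, Reiner and Wilson showed that the pseudodeterminant of the middle boundary map $\partial$ of an antipodally self-dual $2k$-ball enumerates both its $k$-trees and its $(k-1)$-trees, weighted by torsion. We give a short self-contained proof. Dividing the bilinear form $\partial$ by its kernel gives $\partial=A^tUA$ with $U$ unimodular, and the homology groups of the two kinds of trees are the cokernels of the maximal square submatrices of $A$ and of their transposes. Neither the cellular matrix-tree theorem nor Alexander duality is needed. The required orientation is obtained by multiplying incidence numbers along chains of cells. The proof also determines a sign missing from the original statement, and extends the result, up to sign, to all even-dimensional self-dual balls.
\end{abstract}

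\maketitle

\section{Introduction}
\label{intro-section}

The subject of this note is a theorem of Martin, Maxwell, Reiner and Wilson \cite[Theorem~7.4]{MMRW}, which counts the spanning trees of certain cell complexes using a boundary matrix $\bd$ itself, in place of the Laplacian $\bd\bd^t$. Since $\bd$ is singular, the count involves the following substitute for the determinant.

\begin{definition}
For a square matrix $M$ over an integral domain, the \emph{pseudodeterminant} $\pdet(M)$ is the coefficient of the lowest power of $s$ occurring in $\det(s\one+M)$.
\end{definition}

\noindent
If $M$ is $n\times r$ and $N$ is $r\times n$, then Sylvester's identity $\det(s\one+MN)=s^{n-r}\det(s\one+NM)$ gives
\begin{equation}
\label{Sylvester}
\pdet(MN)=\det(NM)\qquad\text{whenever }\det(NM)\neq0.
\end{equation}

The theorem says that an antipodally self-dual $2k$-ball $S$ can be oriented so that $\bd=\bd_k$ satisfies $\bd^t=(-1)^k\bd$, and that then
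\begin{equation}
\label{intro-equation}
\pm\pdet(\bd)=\tau_k(S)=\tau_{k-1}(S),
\end{equation}
where $\tau_i(S)$ is the torsion-weighted number of $i$-trees. It also has a version with one variable for each cell. It complements work of Tutte \cite{Tutte} and Maxwell \cite{Maxwell} on spheres of even dimension; see the survey \cite[\S 4.7]{DKM-Survey}.

The only earlier proof that we know is the one in \cite{MMRW}. It expands $\pdet(\bd\bd^t)$ over pairs of row and column bases, and relates the resulting minors by an identity from exterior algebra \cite[\S\S 2, 4]{MMRW}. It interprets them by a doubly weighted form of Adin's matrix-tree theorem \cite{Adin}, which rests on Gale duality and the exact sequence of a pair \cite[\S 5]{MMRW}. It then matches $k$-trees with $(k-1)$-trees by a deformation retraction, Alexander duality and universal coefficients \cite[\S 6]{MMRW}. We replace all of these steps by one matrix factorization.

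Section~\ref{factorization-section} obtains this factorization, $\bd=A^tUA$, and expresses each pseudodeterminant in the theorem through the maximal minors of $A$. Section~\ref{trees-section} reads off from the definition of homology that these minors count trees in both dimensions. Counting trees by squared minors goes back, in this setting, to Kalai \cite{Kalai}. Integral bases of lattices of chains have been used to keep track of torsion by Lyons \cite[\S 3]{Lyons}, by Catanzaro, Chernyak and Klein \cite{CCK}, and by Duval, Klivans and Martin \cite{DKM-Cutflow}. What we add is that, when $\bd$ and $\bd^t$ have the same kernel, a single matrix $A$ serves for the $k$-trees, the $(k-1)$-trees and $\pdet(\bd)$.

Section~\ref{antipodal-section} deduces the theorem (Theorem~\ref{main-theorem}). In \cite{MMRW}, equation \eqref{intro-equation} is stated without the sign, and in that form it fails for the $4$-simplex (Example~\ref{simplex-example}). The correct sign turns out to be $(-1)^{(k+1)r/2}$, where $r=\rank\bd$.

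The orientation is constructed in an appendix (Section~\ref{appendix}). The factor $(-1)^k$ has the same origin as in \cite[\S 8]{MMRW}: the antipodal map has degree one, and it reverses a list of $2k$ vertices. We compute with incidence numbers alone, so there are no local orientations to compare by excision and no compatibility conditions to check. The appendix also shows that antipodality can be dropped if one ignores the sign.

\section{Factoring a symmetric or skew-symmetric matrix}
\label{factorization-section}

Throughout, $\bd\in\ZZ^{n\times n}$ has rank $r$. Take indeterminates $\xx=(x_1,\dots,x_n)$ and $\yy=(y_1,\dots,y_n)$, and put
\[
X:=\diag(\xx),\qquad Y:=\diag(\yy),\qquad L:=X^{\half}\bd Y\bd^tX^{\half}.
\]
For $J\subseteq[n]:=\{1,\dots,n\}$, write $\xx^J:=\prod_{j\in J}x_j$, let $\ZZ^J\subseteq\ZZ^n$ be the coordinate sublattice, and let $A_J$ consist of the columns of a matrix $A$ indexed by $J$.

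\begin{proposition}
\label{factorization}
Suppose that $\ker\bd=\ker\bd^t$, as happens when $\bd^t=\pm\bd$.
\begin{enumerate}
\item[(a)] One has $\bd=A^tUA$, where $A:\ZZ^n\to\ZZ^r$ is a surjection with kernel $\ker\bd$, and $U\in\ZZ^{r\times r}$ is nonsingular.
\item[(b)] If $\coker\bd$ is torsion-free, then $\det U=\pm1$ and $\im\bd=\im A^t$.
\item[(c)] Let $g(\xx):=\sum_{|J|=r}\xx^J(\det A_J)^2$. Then
\[
\pdet(X\bd)=\pdet(X\bd^t)=(\det U)\,g(\xx),\qquad \pdet(L)=(\det U)^2g(\xx)g(\yy),
\]
and the same formulas hold with all variables set to $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The group $\ZZ^n/\ker\bd\cong\im\bd$ is free of rank $r$. Identify it with $\ZZ^r$, and let $A$ be the quotient map. The bilinear form $(v,w)\mapsto v^t\bd w$ vanishes when either argument lies in $\ker A$, so it descends to $\ZZ^r$. Its matrix $U$ there satisfies $\bd=A^tUA$, and is nonsingular because $\bd$ has rank $r$.

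(b) Since $A$ is surjective and $A^t$ is injective, the finite group $\coker U$ is isomorphic to $\im A^t/\im\bd$. This is a subgroup of $\coker\bd$, so it is trivial.

(c) The Binet--Cauchy formula gives $g(\xx)=\det(AXA^t)$, and $g(1,\dots,1)>0$ as $A$ has rank $r$. So \eqref{Sylvester} applies, both before and after setting the variables to $1$, and yields
\[
\pdet(XA^t\cdot UA)=\det(U\cdot AXA^t),\qquad
\pdet(L)=\det(U\cdot AYA^t\cdot U^t\cdot AXA^t).
\]
For $X\bd^t$, replace $U$ by $U^t$ in the first formula.
\end{proof}

\noindent
Part (c) already contains the identity $\pdet(L)=\pdet(X\bd)\pdet(Y\bd^t)$ of \cite[Theorem~4.3]{MMRW}.

The next lemma is needed only to determine the sign in \eqref{intro-equation}. It is a classical fact about unimodular forms (cf.\ \cite[Chap.~V]{Serre}), and we prove it by an argument familiar from Seifert matrices of knots.

\begin{lemma}
\label{sign-lemma}
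Suppose that $\bd^t=\eps\bd$ with $\eps=\pm1$, that $\bd$ has zero diagonal, and that $\coker\bd$ is torsion-free. Then $r$ is even and $\det U=(-\eps)^{r/2}$.
\end{lemma}

\begin{proof}
Write $\bd=M+\eps M^t$, with $M$ the upper triangular part of $\bd$. If $R$ is an integer right inverse of $A$, then $U=R^t\bd R=N+\eps N^t$, where $N=R^tMR$. Put $f(s):=\det(N+sN^t)=\sum_{i=0}^r f_is^i$. Transposing shows that $f_i=f_{r-i}$.

Since $f(\eps)=\det U=\pm1$, the integer $f(-1)$ is odd. It is the determinant of a skew-symmetric integer matrix, so $r$ is even and $f(-1)$ is the square of a Pfaffian. Hence $f(-1)\equiv1\pmod 4$. Moreover,
\[
f(1)-(-1)^{r/2}f(-1)=2\sum_{i-r/2\text{ odd}}f_i\equiv0\pmod4,
\]
because the terms $f_i$ and $f_{r-i}$ pair off. For either value of $\eps$ we get $\det U\equiv(-\eps)^{r/2}\pmod4$, and both sides are $\pm1$.
\end{proof}

\section{Trees in two consecutive dimensions}
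\label{trees-section}

Let $k\geq1$, and let $S$ be a finite CW-complex whose reduced integral homology $\HH_j(S)$ vanishes for $j<k$. Write $S^{(i)}$ for its $i$-skeleton and $\bd_i$ for the maps in its augmented cellular chain complex.

\begin{definition}
For $0\le i\le k$, an \emph{$i$-tree} is a subcomplex $T$ with $S^{(i-1)}\subseteq T\subseteq S^{(i)}$ such that $T$ has exactly $\rank\bd_i$ cells of dimension $i$ and $\HH_{i-1}(T)$ is finite. Given one variable for each $i$-cell, let $\xx^T$ be the product of the variables of the $i$-cells in $T$, and put
\[
\tau_i(S,\xx):=\sum_{i\text{-trees }T}\xx^T\,|\HH_{i-1}(T)|^2,\qquad \tau_i(S):=\tau_i(S,(1,\dots,1)).
\]
\end{definition}

\begin{proposition}
\label{trees-proposition}
Suppose that the $k$-cells and the $(k-1)$-cells of $S$ are both indexed by $[n]$, and that the matrix $\bd=\bd_k$ has $\ker\bd=\ker\bd^t$. Then $\coker\bd$ is torsion-free, and the polynomial $g$ of Proposition~\ref{factorization} satisfies
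\[
g(\xx)=\tau_k(S,\xx)=\xx^{[n]}\,\tau_{k-1}(S,\xx^{-1}).
\]
\end{proposition}

\begin{proof}
As $\im\bd=\ker\bd_{k-1}$, the group $\coker\bd\cong\im\bd_{k-1}$ is free, and $\rank\bd_{k-1}=n-r$. Proposition~\ref{factorization} therefore gives $\ker\bd=\ker A$ and $\ker\bd_{k-1}=\im A^t$.

For an $r$-subset $J\subseteq[n]$, let $T_J$ be $S^{(k-1)}$ together with the $k$-cells indexed by $J$. Let $T'_J$ be $S^{(k-2)}$ together with the $(k-1)$-cells indexed by $J^c=[n]\setminus J$. Every $k$-tree is some $T_J$, and every $(k-1)$-tree is some $T'_J$. All cycles of dimension less than $k$ bound in $S$, so
\begin{alignat*}{3}
\HH_{k-1}(T_J)&=\bd\ZZ^n/\bd\ZZ^J&&\cong\ZZ^n/(\ker A+\ZZ^J)&&\cong\coker A_J,\\
\HH_{k-2}(T'_J)&=\bd_{k-1}\ZZ^n/\bd_{k-1}\ZZ^{J^c}&&\cong\ZZ^n/(\im A^t+\ZZ^{J^c})&&\cong\coker\,(A_J)^t.
\end{alignat*}
Both groups are infinite if $\det A_J=0$, and both have order $|\det A_J|$ otherwise. Now sum over $J$.
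\end{proof}

\section{Antipodally self-dual balls}
\label{antipodal-section}

Let $S$ be a regular CW-complex homeomorphic to a $d$-ball, and let $P$ be its face poset, including the empty cell $\varnothing$. We use three standard facts about regular complexes \cite{Bjorner,LundellWeingram}. The poset $P$ is graded by dimension. The incidence number $[\rho:\sigma]$ is $\pm1$ if $\rho$ covers $\sigma$, and is $0$ otherwise. The chains of nonempty cells are the simplices of the barycentric subdivision.

Given an anti-automorphism $\alpha$ of $P$, one calls $(S,\alpha)$ a \emph{self-dual $d$-ball}. Then $\alpha\varnothing$ is the only $d$-cell, and $\dim\alpha\sigma=d-1-\dim\sigma$. The chains of \emph{proper} cells, those other than $\varnothing$ and $\alpha\varnothing$, form a triangulation $\Delta$ of the boundary sphere, on which $\alpha$ induces a simplicial automorphism $|\alpha|$.

\begin{definition}
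\label{antipodal-definition}
A self-dual $d$-ball is \emph{antipodally self-dual} if some homeomorphism from $\Delta$ to the standard $(d-1)$-sphere turns $|\alpha|$ into the antipodal map.
\end{definition}

\noindent
We will use only the following consequence:
\begin{equation}
\label{free-involution}
\alpha^2\text{ is the identity, and }|\alpha|\text{ has no fixed point.}
\end{equation}
The definition is also phrased in \cite{MMRW} in terms of dual blocks, and Remark~\ref{dual-block-remark} derives \eqref{free-involution} directly from that version.

From now on $d=2k\geq2$. List the $(k-1)$-cells as $\sigma_1,\dots,\sigma_n$ and the $k$-cells as $\alpha\sigma_1,\dots,\alpha\sigma_n$, so that $\bd=\bd_k$ has entries $\bd_{ij}=[\alpha\sigma_j:\sigma_i]$. The following is \cite[Lemma~7.3]{MMRW}; we prove it in the Appendix.

\begin{lemma}
\label{orientation-lemma}
In an antipodally self-dual $2k$-ball, every orientation of the $(k-1)$-cells extends to the $k$-cells in such a way that $\bd^t=(-1)^k\bd$.
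\end{lemma}

\begin{theorem}[\bf The perfect square theorem, with its sign]
\label{main-theorem}
Let $(S,\alpha)$ be an antipodally self-dual $2k$-ball, with any orientation for which $\bd^t=(-1)^k\bd$. Then $r=\rank\bd$ is even, and with $\delta:=(-1)^{(k+1)r/2}$ one has
\[
\delta\pdet(\bd)=\tau_k(S)=\tau_{k-1}(S),\qquad \pdet(\bd\bd^t)=\pdet(\bd)^2=\tau_k(S)^2.
\]
More generally,
\begin{align*}
\delta\pdet(X\bd)&=\xx^{[n]}\,\tau_{k-1}(S,\xx^{-1})=\tau_k(S,\xx),\\
\delta\pdet(Y\bd^t)&=\tau_k(S,\yy),\\
\pdet(L)&=\pdet(X\bd)\pdet(Y\bd^t)=\tau_k(S,\xx)\,\tau_k(S,\yy).
\end{align*}
\end{theorem}

\begin{proof}
A ball is acyclic, so Propositions~\ref{trees-proposition} and~\ref{factorization} give all of these formulas with $\det U=\pm1$ in place of $\delta$. If some $\bd_{ii}$ were nonzero, then $\sigma_i<\alpha\sigma_i$ would be an edge of $\Delta$ whose midpoint is fixed by $|\alpha|$, contrary to \eqref{free-involution}. Hence Lemma~\ref{sign-lemma} applies with $\eps=(-1)^k$, so $r$ is even and $\det U=\delta$.
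\end{proof}

\begin{example}
\label{simplex-example}
Let $S$ be the $4$-simplex, with $\alpha$ given by complementation. Here $k=2$ and $r=6$, so $\delta=-1$, while $\tau_2(S)=125$ by \cite{Kalai}. Thus $\pdet(\bd)=-125$ for every orientation that makes $\bd$ symmetric. This agrees with \cite[Proposition~7.9]{MMRW}, according to which the nonzero eigenvalues of $\bd$ are $\sqrt5$ and $-\sqrt5$, each three times. So the sign cannot be omitted.
\end{example}

\section{Appendix: orientations from chains of cells}
\label{appendix}

\subsection{Proof of Lemma~\ref{orientation-lemma}}

Orient the remaining cells arbitrarily. For a saturated chain $c$ in $P$, let $w(c)=\pm1$ be the product of the incidence numbers of its consecutive pairs, and put
\[
u(c):=w(c)\,w(\alpha c).
\]
Then $u$ is multiplicative under concatenation of chains, and $u(\alpha c)=u(c)$ because $\alpha^2$ is the identity. We claim that, however the cells are oriented,
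\begin{equation}
\label{maximal-chain-sign}
u(F)=(-1)^k\quad\text{for every maximal chain }F=(\varnothing=\rho_{-1}<\rho_0<\dots<\rho_{2k}).
\end{equation}
Consider the top-dimensional simplicial chain $z=\sum_F w(F)\,\langle\rho_0,\dots,\rho_{2k-1}\rangle$ of $\Delta$. In the boundary of $z$, the coefficient of a face omitting $\rho_i$ has the factor $\sum_\rho[\rho_{i+1}:\rho][\rho:\rho_{i-1}]$, which is an entry of $\bd_i\bd_{i+1}=0$. So $z$ is a cycle. A map of the $(2k-1)$-sphere without fixed points has degree $(-1)^{2k}=1$ \cite[\S 2.2]{Hatcher}, so $|\alpha|$ fixes $z$. But $|\alpha|$ carries the simplex of $F$ to that of $\alpha F$ with its $2k$ vertices in reverse order, and this reversal has sign $(-1)^k$. Thus $w(\alpha F)=(-1)^kw(F)$, proving \eqref{maximal-chain-sign}.

For each $i$, choose a saturated chain $c_i$ from $\varnothing$ to $\sigma_i$. The only $k$-cell on $c_i$ or $\alpha c_i$ is $\alpha\sigma_i$, and it occurs in exactly one factor of $u(c_i)$. Reversing it if necessary, we arrange that $u(c_i)=1$ for all $i$.

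The relations $\sigma_i<\alpha\sigma_j$ and $\sigma_j<\alpha\sigma_i$ are equivalent. If they fail, then $\bd_{ij}=\bd_{ji}=0$. If they hold, then $c_i\cup\alpha c_j$ is a maximal chain, and \eqref{maximal-chain-sign} gives
\begin{equation}
\label{gluing}
(-1)^k=u(c_i)\cdot[\alpha\sigma_j:\sigma_i]\,[\alpha\sigma_i:\sigma_j]\cdot u(\alpha c_j)=\bd_{ij}\,\bd_{ji}.
\end{equation}
In both cases $\bd_{ji}=(-1)^k\bd_{ij}$. \qed

\subsection{Two remarks on the hypothesis}

\begin{remark}
\label{general-remark}
Let $(S,\alpha)$ be any self-dual $2k$-ball, such as an even polygon or the $24$-cell, with $\alpha$ not necessarily an involution. The proof of \eqref{maximal-chain-sign} shows that $u(F)$ has the constant value $\eps=(-1)^k\deg|\alpha|$. Orient the $k$-cells so that all $u(c_i)=1$, as above, and define a permutation $\pi$ by $\alpha^2\sigma_j=\sigma_{\pi(j)}$. The entries $\bd_{ij}$ and $\bd_{\pi(j),i}$ vanish together, and when they do not, \eqref{gluing} becomes
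\[
\eps=\bd_{ij}\,\bd_{\pi(j),i}\,u(\alpha c_j).
\]
So column $j$ of $\bd$ equals row $\pi(j)$ up to an overall sign, whence $\ker\bd=\ker\bd^t$. By Propositions~\ref{factorization} and~\ref{trees-proposition}, all the displayed formulas of Theorem~\ref{main-theorem} hold for this orientation, with $\delta=\det U=\pm1$. This recovers \cite[Corollary~6.10]{MMRW}, and shows that $\pm\pdet(X\bd)$ enumerates trees even without antipodality.
\end{remark}

\begin{remark}
\label{dual-block-remark}
Identify a closed proper cell $\sigma$ with the subcomplex of $\Delta$ spanned by the cells $\leq\sigma$. Its closed \emph{dual block} $D(\sigma)$ is spanned by the cells $\geq\sigma$. In \cite[Definition~7.1]{MMRW}, the antipodal map $a$ is required to satisfy $a(\sigma)=D(\alpha\sigma)$. To deduce \eqref{free-involution}, note that $\rho\cap a(\sigma)$ is spanned by the interval $[\alpha\sigma,\rho]$, so it is a cone if $\alpha\sigma\leq\rho$ and is empty otherwise. Since $a$ maps it onto $\sigma\cap a(\rho)$, the relation $\alpha\sigma\leq\rho$ implies $\alpha\rho\leq\sigma$. Taking $\rho=\alpha\sigma$ gives $\alpha^2\sigma\leq\sigma$, and equality follows by comparing dimensions.

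If $|\alpha|$ had a fixed point, the smallest simplex containing it would be an $\alpha$-stable chain, whose largest element $\sigma$ satisfies $\alpha\sigma\leq\sigma$. Then $a$ would preserve the cone $\sigma\cap a(\sigma)$. This is impossible, because every self-map of a finite contractible complex has a fixed point \cite[Theorem~2C.3]{Hatcher}.
\end{remark}

\end{document}
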